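# Cuckoo hashing with arbitrary windows: thresholds in every dimension and the Gaussian critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walzer determined, up to $o(n)$, how many keys fit into a cuckoo table of $n$ cells when each key chooses $k$ intervals of length $\ell$. We prove that for all $k,\ell\ge2$ this number is asymptotically Gaussian on the scale $\sqrt n$, with explicit centring and variance. We also determine the threshold for windows of arbitrary shape in any dimension, and show that the critical window always has width of order $\sqrt n$. Both results follow from a non-asymptotic reduction of $k$-choice hashing to one-choice hashing, which needs no tree-like structure.

## 1. Introduction

### 1.1 The model

Fix $d,p\ge1$ and a finite list of nonempty finite *shapes* in $\mathbb Z^d\times[p]$. The table is $\mathbb Z_L^d\times[p]$. It has $n=pL^d$ cells, and $L\to\infty$. A random *window* is a uniform translate of a uniformly chosen shape. Each key receives $k\ge2$ independent windows and must be placed in a cell of one of them. A cell holds one key.

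We assume that $k\ge3$ or that every shape has at least two cells, and call this a *periodic scheme*. Examples are:

- *intervals*: $d=p=1$, with shape $\{0,\dots,\ell-1\}$;
- *aligned blocks*: $d=1$, $p=\ell$, with shape $\{0\}\times[\ell]$;
- the paged scheme of Porat and Shalem [PS];
- unaligned squares in a two-dimensional table.

Let $M_n$ be the largest $m$ such that the first $m$ keys can all be placed.

### 1.2 Previous results

The limit of $M_n/n$ is known for single cells [DGM+, FM, FP] and for aligned blocks [CSW, FR, FKP, Le].

For intervals with $k=2$, Lehman and Panigrahy [LP] gave the large-$\ell$ estimate $1-(1/e+o(1))^{1.59\ell}$. To my knowledge, the best result for intervals is still Walzer's theorem [W]: $M_n/n\to\gamma_{k,\ell}$ in probability, where $\gamma_{k,\ell}$ is defined through belief propagation equations. His proof uses a locally tree-like reformulation, special to intervals, and the theorem of [LLM].

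Walzer observed experimentally that the failure probability at the threshold is about $1/2$, with slope of order $\sqrt n$. He asked for a simpler description of $\gamma_{k,\ell}$, and for the thresholds of other geometries, such as squares.

Finer results exist for single cells. Goswami [Go] found the Gaussian scaling window of the closely related $k$-XORSAT problem, and Zhang and Ren [ZR] compute exact failure probabilities by dynamic programming. I claim no novelty for single cells.

### 1.3 New results

Take a Poisson number of keys, with mean $a$, each having only **one** window. Let $N(a,0)$ be the expected number left out by a maximum placement. Put $\kappa=(k-1)^{k-1}/k^k$ and

$$
\nu(\lambda)=\lim_{n\to\infty}\frac{N(\lambda n,0)}n,\qquad 
f(\lambda)=\frac{\kappa\lambda^k}{\nu(\lambda)^{k-1}},\qquad 
\gamma=\min_{\lambda>0}f(\lambda),\qquad 
m_n=\min_{a>0}\frac{\kappa a^k}{N(a,0)^{k-1}} .
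$$

Lemma 6 shows that the limit and the minima exist.

**Theorem 1 (every geometry).** In every periodic scheme:

(a) $M_n=m_n+O_P(\sqrt n)$ and $m_n=\gamma n+O(n^{1-1/d})$. In particular, the load threshold is $\gamma$.

(b) There are no constants $c_n$ with $M_n=c_n+o_P(\sqrt n)$, even along a subsequence.

(c) If $f$ has a unique minimiser, then $(M_n-m_n)/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$ for some $\sigma>0$.

For intervals everything is explicit and unconditional. Define

$$
b_\ell(\lambda)=\sum_{j=1}^{\ell}\frac{(-j\lambda)^{\ell-j}}{(\ell-j)!}\,e^{j\lambda}. \tag{1}
$$

**Theorem 2 (intervals).** Let $k,\ell\ge2$. Then $\nu(\lambda)=\lambda-1+1/b_\ell(\lambda)$, so

$$
\gamma_{k,\ell}=\frac{(k-1)^{k-1}}{k^k}\ \min_{\lambda>0}\ \frac{\lambda^k}{\bigl(\lambda-1+1/b_\ell(\lambda)\bigr)^{k-1}} .
$$

The minimiser $\lambda_*$ is unique. For every real $z$,

$$
\Pr\bigl[\lfloor\gamma_{k,\ell}n+z\sqrt n\rfloor\text{ keys cannot be placed}\bigr]\longrightarrow\Phi(z/\sigma_{k,\ell}),
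$$

where $\Phi$ is the standard normal distribution function. With $b_i=b_i(\lambda_*)$ and $x_*=\nu'(\lambda_*)$, the variance is

$$
\sigma_{k,\ell}^2=\frac{1-1/b_\ell-2\lambda_*(1-x_*)+\omega}{x_*^{2k}}-\gamma_{k,\ell}>0,
\qquad
\omega=\frac{b_\ell^2-b_\ell+2\sum_{i=1}^{\ell-1}b_{\ell-i}(b_\ell-b_i)}{b_\ell^3}.
$$

Finally, let $\zeta\in(0,1)$ solve $\zeta=e^{k(\zeta-1)}$. For fixed $k$ and $\ell\to\infty$,
$$1-\gamma_{k,\ell}\sim(1-k\zeta)\,\zeta^\ell .$$

For $k=\ell=2$ we have $b_2=e^{2\lambda}-\lambda e^\lambda$. This gives $\lambda_*\approx1.745$, Walzer's value $\gamma_{2,2}\approx0.965$, and $\sigma_{2,2}\approx0.23$.

**Corollary 3 (any overlap helps).** Suppose all shapes have $\ell$ cells and all cells are equally likely to lie in a random window. Then $\gamma$ is at least the threshold for aligned blocks of size $\ell$. It is strictly larger if two distinct windows intersect. The Gaussian law of Theorem 1(c) also holds for aligned blocks.

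For general shapes, including squares, I do not obtain a closed form for $\nu$ or prove that the minimiser is unique. Parts (a) and (b) of Theorem 1 need neither, and Lemma 6 makes $\gamma$ computable to any accuracy.

**Method.** We interpolate between $k$-choice and one-choice keys. The expected number of unplaced keys nearly solves a Hamilton–Jacobi equation. This viewpoint, and the idea of proving concentration at points of contact with a test function, come from mean-field spin systems [Gu, Mo]. A related interpolation is used for ranks of sparse matrices in [CEG+]. The main point here is an $O(\sqrt m)$ error bound for $m$ keys that is uniform over all tables and all initial contents. It can therefore be applied again after conditioning on most of the keys.

Below, $c,C$ are positive constants that may change from line to line. In Section 3 they depend only on $k$. In Sections 4 and 5 they may also depend on the scheme.

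## 2. Preliminaries

In this section and the next, the table is any finite set and windows have any distribution on its subsets. We identify a key with its set of admissible cells.

For a finite multiset $X$ of keys, let $D(X)$ be the number left out by a maximum placement. By the defect form of Hall's theorem,
$$D(X)=\max_T g_X(T),\qquad g_X(T)=\#\{e\in X:e\subseteq T\}-|T|.$$
The function $g_X$ is supermodular, so it has a largest maximiser $F(X)$. We have

$$
D(X+e)-D(X)=\mathbf 1[e\subseteq F(X)],\qquad X\subseteq X'\ \Longrightarrow\ F(X)\subseteq F(X'). \tag{2}
$$

The first statement is immediate. For the second, write $F=F(X)$ and $F'=F(X')$. Then
$$g_{X'}(F\cup F')-g_{X'}(F')\ge g_X(F\cup F')-g_X(F')\ge g_X(F)-g_X(F\cap F')\ge0 .$$
Taking $e$ to be a singleton in (2) shows that every maximum placement fills $F(X)$.

A *$j$-key* is a union of $j$ independent windows. Fix an initial multiset $X_0$, and take independent unit-rate Poisson streams of 1-keys and $k$-keys. Let $D(a,t)$ and $F(a,t)$ refer to $X_0$ together with the 1-keys up to time $a$ and the $k$-keys up to time $t$. Put $N(a,t)=\mathbb ED(a,t)$.

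Let $Q(a,t)$ be the conditional probability, given the keys, that a fresh window lies in $F(a,t)$. By (2), $Q$ is nondecreasing in both arguments.

We use three standard facts about a function $h$ of a Poisson process $X$ with finite intensity measure $\Lambda$ (see [LaP]):

- The derivative of $\mathbb Eh(X)$ in the direction of a measure $\Lambda'$ is $\int\mathbb E[h(X+e)-h(X)]\,\Lambda'(de)$.
- The Poincaré inequality: $\operatorname{Var}h(X)\le\int\mathbb E(h(X+e)-h(X))^2\,\Lambda(de)$.
- The Mecke formula: $\mathbb E\sum_{e\in X}h(e,X)=\int\mathbb Eh(e,X+e)\,\Lambda(de)$.

The first two give

$$
\partial_aN=\mathbb EQ,\qquad \partial_tN=\mathbb EQ^k,\qquad \operatorname{Var}D(a,t)\le a+t. \tag{3}
$$

In each variable, $D$ is a counting process with intensity at most 1. Hence

$$
D(a+h,t)-D(a,t)-\int_a^{a+h}Q(y,t)\,dy,\qquad D(a,t+h)-D(a,t)-\int_t^{t+h}Q(a,s)^k\,ds \tag{4}
$$

are martingale increments, with mean zero and variance at most $h$.

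## 3. Reduction to one choice

For $s>0$ and $y\ge0$, let $\phi_s(y)=(\kappa y^k/s)^{1/(k-1)}$. If $y=ksx^{k-1}$, then

$$
\phi_s(y)=(k-1)sx^k,\qquad \phi_s'(y)=x,\qquad \partial_s\phi_s(y)=-x^k. \tag{5}
$$

Define
$$\Psi(a,m)=\max_{y\ge0}\,\bigl[N(a+y,0)-\phi_m(y)\bigr].$$

**Theorem 4.** For every table, every window distribution, every $X_0$, and all $a\ge0$, $m>0$,
$$0\le N(a,m)-\Psi(a,m)\le C\sqrt{a+m},$$
where $C$ depends only on $k$.

*Proof.* For $x\in[0,1]$ and $t\in[0,m]$, put
$$G(x,t)=N\bigl(a+k(m-t)x^{k-1},t\bigr)-(k-1)(m-t)x^k,\qquad V(t)=\max_xG(x,t).$$
With $Q=Q(a+k(m-t)x^{k-1},t)$, equation (3) gives

$$
\partial_tG=\mathbb EB(Q,x),\qquad B(Q,x):=Q^k-kx^{k-1}Q+(k-1)x^k\ge0. \tag{6}
$$

Fix $t<m$. Write $s=m-t$ and $q(y)=\mathbb EQ(a+y,t)$. Let $y$ maximise $N(a+y,t)-\phi_s(y)$ over $[0,\infty)$, and set $x=\phi_s'(y)$. Then $q(y)=x$. This also holds if $y=0$, since then $0\le q(0)\le\phi_s'(0)=0$.

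In particular $x\le1$, so $y\le ks$ and the maximum equals $V(t)=G(x,t)$. Thus $V(0)=\Psi(a,m)$, while $V(m)=N(a,m)$.

The function $V$ is Lipschitz. Wherever it is differentiable,

$$
V'(t)=\mathbb EB(Q,x)=\mathbb EQ^k-(\mathbb EQ)^k\in[0,1],\qquad Q=Q(a+y,t). \tag{7}
$$

We claim that, for $0<\delta\le1$,

$$
\Pr[|Q-x|\ge\delta]\le\frac{C(a+m)}{s^2\delta^3(x+\delta)^{2k-4}}. \tag{8}
$$

*Upper tail.* Define $h$ by $\phi_s'(y+2h)=x+\delta/4$. By (5),

$$
c\,s\delta(x+\delta)^{k-2}\le h\le Cs\delta. \tag{9}
$$

Monotonicity of $q$ and maximality of $y$ give
$$hx+hq(y+h)\le N(a+y+2h,t)-N(a+y,t)\le2h(x+\delta/4).$$
So $q(y+h)\le x+\delta/2$.

Let $I=D(a+y+h,t)-D(a+y,t)$. A key $e$ added to both configurations changes $I$ by
$$\mathbf 1[e\subseteq F(a+y+h,t)]-\mathbf 1[e\subseteq F(a+y,t)]\in\{0,1\}.$$
This has mean at most $\delta/2$ for a 1-key, and at most $k\delta/2$ for a $k$-key. A key added only to the larger configuration changes $I$ by at most 1. The Poincaré inequality gives
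$$\operatorname{Var}I\le h+(a+y+kt)\delta/2\le C(a+m)\delta .$$

By (4), the same bound holds for the variance of $J=\int_y^{y+h}Q(a+y',t)\,dy'$. Since $J\ge hQ$ and $\mathbb EJ\le h(x+\delta/2)$, Chebyshev's inequality gives
$$\Pr[Q\ge x+\delta]\le C(a+m)/(\delta h^2).$$
Now use (9).

*Lower tail.* We may assume $\delta\le x$. Define $h$ by $\phi_s'(y-2h)=x-\delta/4$. Again (9) holds, and
$$2h(x-\delta/4)\le N(a+y,t)-N(a+y-2h,t)\le hx+hq(y-h).$$
So $q(y-h)\ge x-\delta/2$. The same variance argument on $[y-h,y]$ completes the proof of (8).

*Integration.* Taylor's theorem gives $B(Q,x)\le C(Q-x)^2(x+|Q-x|)^{k-2}$. Therefore
$$V'(t)\le C\int_0^1\delta(x+\delta)^{k-2}\Pr[|Q-x|\ge\delta]\,d\delta .$$
Let $\beta=\frac12+\frac1{4k}$. A probability is at most its $\beta$-th power. So by (8), the integrand is at most $C((a+m)/s^2)^\beta$ times
$$\delta^{1-3\beta}(x+\delta)^{-(k-2)(2\beta-1)}\le\delta^{-1+1/(4k)}.$$
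This is integrable, and hence

$$
0\le V'(t)\le\min\Bigl\{1,\ C\Bigl(\frac{\sqrt{a+m}}{m-t}\Bigr)^{1+1/(2k)}\Bigr\}. \tag{10}
$$

Integrating over $t$ proves the theorem. ∎

The same interpolation compares distributions.

**Lemma 5.** Take $a=0$ above, and let $x$ maximise $G(\cdot,0)$. Put
$$Y_t=D\bigl(k(m-t)x^{k-1},t\bigr)+\Pi_t,$$
where $\Pi_t$ is an independent Poisson variable with mean $(k-1)tx^k$. For all real $\theta$,
$$\bigl|\mathbb Ee^{i\theta Y_t}-\mathbb Ee^{i\theta Y_0}\bigr|\le|\theta|\,\bigl(V(t)-V(0)\bigr).$$

*Proof.* Differentiating in the three Poisson intensities gives
$$\tfrac{d}{dt}\mathbb Ee^{i\theta Y_t}=(e^{i\theta}-1)\,\mathbb E\bigl[e^{i\theta Y_t}B(Q,x)\bigr].$$
By (6), the modulus is at most $|\theta|\,\partial_tG(x,t)$. Integrate, using $G(x,t)\le V(t)$ and $G(x,0)=V(0)$. ∎

## 4. Two lemmas on periodic schemes

From now on the scheme is periodic and $X_0=\emptyset$. Write $\Psi(m)=\Psi(0,m)$ and
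$$f_n(\lambda)=\kappa\lambda^k\big/\bigl(N(\lambda n,0)/n\bigr)^{k-1}.$$

**Lemma 6.**

(i) The limit $\nu$ exists, is convex, and is positive on $(0,\infty)$. Also $|N(\lambda n,0)/n-\nu(\lambda)|\le C\lambda/L$.

(ii) The minima defining $\gamma$ and $m_n$ exist, $0<\gamma\le1$, and $m_n=\gamma n+O(n/L)$. If $f_n(\lambda_n)\le\gamma+o(1)$, then $(\lambda_n)$ is bounded and all its limit points minimise $f$.

(iii) Let $\lambda_*$ minimise $f$. Then $x_*=\nu'(\lambda_*)$ exists, $0<x_*<1$, and
$$\lambda_*=k\gamma x_*^{k-1},\qquad \nu(\lambda_*)=(k-1)\gamma x_*^k.$$

(iv) For each minimiser $\lambda_*$ there is a constant $v>\gamma x_*^{2k}$ such that, whenever $a/n\to\lambda_*$,
$$\bigl(D(a,0)-N(a,0)\bigr)/\sqrt n\Rightarrow\mathcal N\bigl(0,\ v+\nu(\lambda_*)\bigr).$$
If $W(a)$ is the size of a maximum placement of these 1-keys, then $\omega=\lim\operatorname{Var}W(a)/n$ exists and

$$
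v=\lambda_*-\nu(\lambda_*)-2\lambda_*(1-x_*)+\omega. \tag{11}
$$

*Proof.* (i) Pack $\lfloor L/R\rfloor^d$ disjoint boxes of side $R$ into the table. Let $D_R$ be the value of $D$ for those 1-keys that lie inside one box without wrapping around. It is a sum of i.i.d. box contributions. Let $pR^d\nu_R(\lambda)$ be the mean contribution when $a=\lambda n$. The function $\nu_R$ is smooth, convex and independent of $L$. For large $R$ it is positive on $(0,\infty)$.

The difference $D-D_R$ lies between zero and the number of omitted keys. A key is omitted with probability at most $C(1/R+R/L)$. So all limit points of $N(\lambda n,0)/n$ lie in $[\nu_R,\nu_R+C\lambda/R]$. Letting $R\to\infty$ shows that the limit exists, and
$$\nu_R\le\nu\le\nu_R+C\lambda/R.$$
For $R=L$ the omission probability is at most $C/L$, which gives the stated error.

(ii) Let $\ell_0$ be the smallest size of a shape. A window inside $F$ is full, so it meets at least $\ell_0$ keys. The number of keys it meets is Poisson with mean at most $C\lambda$. Hence

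$$
\mathbb EQ(\lambda n,0)\le\min\{(C\lambda)^{\ell_0},\ 1-e^{-C\lambda}\}. \tag{12}
$$

It follows that $f_n(\lambda)$ and $f(\lambda)$ are at least $c\max\{\lambda,\lambda^{1-\ell_0(k-1)}\}$. Since $\ell_0(k-1)\ge2$, this tends to infinity at both ends of $(0,\infty)$.

Also $f_n(k)\le1$, because $N(kn,0)\ge(k-1)n$. So all near-minimisers lie in a fixed compact subinterval. There $f_n=f+O(1/L)$ by (i), and (ii) follows.

(iii) We have $\nu\le\phi_\gamma$, with equality exactly at $0$ and at the minimisers of $f$. A convex function touched from above by a differentiable function is differentiable at the contact point, with the same derivative. Now use (5) and (12).

(iv) Adding a 1-key changes $D-D_R$ by $0$ or $1$, by (2). The Poincaré inequality gives
$$\operatorname{Var}(D-D_R)\le a\,\partial_a\mathbb E(D-D_R).$$
If convex functions converge, their derivatives converge along any sequence tending to a differentiability point of the limit. Thus
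$$\limsup_n\frac{\operatorname{Var}(D-D_R)}n\le\lambda_*\bigl(\nu'(\lambda_*)-\nu_R'(\lambda_*)\bigr),$$
and the right side tends to $0$ as $R\to\infty$.

For fixed $R$, the box contributions have bounded moments. So $D_R$ satisfies the central limit theorem with convergence of variances, and its limiting variance depends only on $R$ and $\lambda_*$. By the last display, these properties pass to $D$.

Write $q=\mathbb EQ(a,0)$. The covariance of $W(a)$ with the number of keys is $a\,\partial_a\mathbb EW=a(1-q)$. Hence
$$\operatorname{Var}D=a-2a(1-q)+\operatorname{Var}W,$$
which gives (11).

It remains to bound $v$ from below. The martingale value $K=W(a)-\int_0^a(1-Q(s,0))\,ds$ has mean zero and variance $\mathbb EW(a)$. The variable $W(a)$ counts the arrivals $(s,w)$ with $w\not\subseteq F(s-,0)$. So the Mecke formula, with $w$ a fresh window, gives
$$\mathbb EW(a)^2=\int_0^a\mathbb E\Bigl[\mathbf 1[w\not\subseteq F(s,0)]\,\bigl(W(a)+\mathbf 1[w\not\subseteq F(a,0)]\bigr)\Bigr]ds .$$
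Since $F(s,0)\subseteq F(a,0)$, this says $\operatorname{Cov}(W(a),K)=a(1-q)$.

Put $\rho=\lambda_*-\nu(\lambda_*)$. Cauchy–Schwarz gives $\omega\ge\lambda_*^2(1-x_*)^2/\rho$. By (11) and (iii),
$$v\ge\frac{(\rho-\lambda_*(1-x_*))^2}{\rho}=\frac{\gamma^2x_*^{2k}}\rho .$$
Finally $\rho=\gamma(kx_*^{k-1}-(k-1)x_*^k)<\gamma$, because $x_*<1$. ∎

Let $\tau=\min\{t:D(0,t)>0\}$. This is the arrival time of key number $M_n+1$.

**Lemma 7.** There is $\delta>0$ such that $Q(0,\tau)\ge\delta$ with probability $1-o(1)$.

*Proof.* This is the usual first-moment argument; compare [Le, W]. Let $T$ be the union of those keys present at time $\tau$ that lie in $F(0,\tau)$. It is a nonempty union of windows, and it contains more than $|T|$ of the first $2n$ keys.

A fixed set of $j$ cells contains a random window with probability at most $Cj/n$. So it contains $j$ of the first $2n$ keys with probability at most
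$$\binom{2n}j(Cj/n)^{kj}\le(C'j/n)^{(k-1)j}.$$

There are at most $(en/j)^j$ candidates for $T$ of size $j$. If all shapes have at least two cells, there are at most $(Cn/j)^{j/2}$. To see this, join two cells when they share a window. This graph has bounded degree, and $T$ induces no isolated vertex. The smaller colour class of a spanning forest of $T$ has at most $j/2$ cells and dominates $T$. Given that class, there are at most $C^j$ choices for $T$.

In either case,
$$\Pr[|T|\le\delta'n]\le\sum_{1\le j\le\delta'n}(Cj/n)^{j/2}=o(1)$$
for small $\delta'$. A union of windows with more than $\delta'n$ cells contains $\Omega(n)$ distinct windows, each of probability $\Omega(1/n)$. ∎

## 5. Proof of Theorem 1

Let $a_n=km_nx_n^{k-1}$ attain the minimum defining $m_n$. Then $\Psi(m_n)=0$, and this maximum is attained at $y=a_n$. By Lemma 6, $x_n$ is bounded away from zero. Write
$$Z(z)=D(0,m_n+z\sqrt n)/\sqrt n .$$

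### Part (a)

Fix $A>0$. By Theorem 4 and (5),
$$N(0,m_n+A\sqrt n)\ge\phi_{m_n}(a_n)-\phi_{m_n+A\sqrt n}(a_n)\ge cA\sqrt n$$
for large $n$. By (3) and Chebyshev's inequality, $\Pr[\tau>m_n+A\sqrt n]\le C/A^2$ for large $n$.

In the other direction, Theorem 4 and Lemma 7 give
$$C\sqrt n\ge N(0,m_n)=\mathbb E\int_0^{m_n}Q(0,t)^k\,dt\ge\delta^kA\sqrt n\,\bigl(\Pr[\tau\le m_n-A\sqrt n]-o(1)\bigr).$$
So $\tau=m_n+O_P(\sqrt n)$.

Given the sequence of keys, $\tau$ is a sum of $M_n+1\le n+1$ independent unit exponentials. Hence $M_n=m_n+O_P(\sqrt n)$. With Lemma 6(ii), this proves (a). ∎

Since $M_n/n\to\gamma$ in probability, the same representation gives

$$
\mathbb Ee^{i\theta(\tau-m_n)/\sqrt n}=e^{-\gamma\theta^2/2}\,\mathbb Ee^{i\theta(M_n-m_n)/\sqrt n}+o(1). \tag{13}
$$

### Conditioning

For a time $t_0$, let $\widehat N(y)$ be the conditional mean of $D(y,t_0)$ given the $k$-keys up to time $t_0$. Put
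$$\widehat\Psi(s)=\max_{y\ge0}\,[\widehat N(y)-\phi_s(y)].$$
Apply Theorem 4 and (3) with those keys as $X_0$. This gives

$$
\mathbb E\bigl|D(0,t_0+s)-\widehat\Psi(s)\bigr|\le C\sqrt s,\qquad \mathbb E\bigl|D(y,t_0)-\widehat N(y)\bigr|\le\sqrt y. \tag{14}
$$

### Part (b)

Suppose $M_n=c_n+o_P(\sqrt n)$ along a subsequence. By (a) and (13), along a further subsequence $(\tau-m_n)/\sqrt n$ tends to a normal law with variance $\gamma$. We may also assume that $a_n/n$ tends to a minimiser $\lambda_*$.

Take $m=m_n$, $s=n^{3/4}$, $t_0=m_n-s$ and $y=ksx_n^{k-1}$. By (10), $V(t_0)-V(0)=o(\sqrt n)$.

Apply Lemma 5 with $x=x_n$. Here $Y_0=D(a_n,0)$ has mean $\phi_s(y)+\mathbb E\Pi_{t_0}$, and it obeys Lemma 6(iv). The variance of $\Pi_{t_0}$ is $(\nu(\lambda_*)+o(1))n$. Dividing characteristic functions gives
$$\bigl(D(y,t_0)-\phi_s(y)\bigr)/\sqrt n\Rightarrow\mathcal N(0,v).$$

By (14) and (5), for fixed $z$,
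$$Z(z)\ge\frac{\widehat N(y)-\phi_{s+z\sqrt n}(y)}{\sqrt n}-o_P(1)=\frac{D(y,t_0)-\phi_s(y)}{\sqrt n}+x_*^kz-o_P(1).$$
Hence $\liminf\Pr[\tau\le m_n+z\sqrt n]\ge\Phi(x_*^kz/\sqrt v)$ for every $z$. Since $v/x_*^{2k}>\gamma$, letting $z\to-\infty$ contradicts a normal limit with variance $\gamma$. ∎

### Part (c)

Let $\lambda_*$ be the unique minimiser.

**Step 1: the slope of $\Psi$.** Suppose $m_n<m=m_n+o(n)$. Then $\Psi(m)>0$, so each maximiser $y=kmx^{k-1}$ satisfies $f_n(y/n)<m/n$. By Lemma 6(ii), $y/n\to\lambda_*$ and $x\to x_*$. The function $\Psi$ is Lipschitz, and $\Psi'(m)=x^k$ almost everywhere by (5). Therefore

$$
\Psi(m_n+r)=(x_*^k+o(1))\,r\qquad(0<r=o(n)). \tag{15}
$$

**Step 2: a Gaussian law just above the window.** Let $A\to\infty$ with $A=o(\sqrt n)$. Put $r=A\sqrt n$ and $m=m_n+r$. We claim

$$
Z(A)-\Psi(m)/\sqrt n\Rightarrow\mathcal N(0,v). \tag{16}
$$

Fix $K>0$, and consider $t\in[m-K\sqrt n,m]$ and $0\le y\le kK\sqrt n$. For $t'\in\{t,t\pm r/2\}$, Theorem 4 and (3) show that $D(y,t')-\Psi(t')$ has $L^2$ norm $O(\sqrt n)=o(r)$.

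By (4) and (15), the averages of $Q(y,\cdot)^k$ over $[t-r/2,t]$ and over $[t,t+r/2]$ both tend to $x_*^k$ in $L^2$. They bound $Q(y,t)^k$ from below and above. So $Q(y,t)\to x_*$ in probability, uniformly in these $y$ and $t$.

By (7), $V'=o(1)$ uniformly on this range of $t$. Using (10) for smaller $t$,
$$V(m)-V(0)\le o(\sqrt n)+CK^{-1/(2k)}\sqrt n .$$
As $K$ is arbitrary, $V(m)-V(0)=o(\sqrt n)$.

Apply Lemma 5 with $t=m$. By Step 1, $Y_0$ obeys Lemma 6(iv), and $\mathbb EY_0=\Psi(m)+\mathbb E\Pi_m$. Dividing out the characteristic function of $\Pi_m$ proves (16).

**Step 3: only two slopes occur inside the window.** For fixed $A>|z|$, we claim

$$
Z(z)=\max\bigl\{Z(-A),\ Z(A)-x_*^k(A-z)\bigr\}+o_P(1). \tag{17}
$$

Fix $\varepsilon\in(0,\gamma)$. Condition at $t_0=m_n-\varepsilon n$, and let $\mathcal I=[\varepsilon n-A\sqrt n,\ \varepsilon n+A\sqrt n]$. By Theorem 4, Lemma 6(i) and the variance bound (3),
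$$\frac{\widehat N(\alpha n)-\phi_s(\alpha n)}n\longrightarrow g(\alpha):=\max_{\beta\ge0}\bigl[\nu(\alpha+\beta)-\phi_{\gamma-\varepsilon}(\beta)\bigr]-\phi_\varepsilon(\alpha)$$
in probability. Since $\widehat N$ is 1-Lipschitz, the convergence is uniform over $s\in\mathcal I$ and $\alpha\in[0,k]$. This range of $\alpha$ contains all maximisers.

We have $\phi_s(y)=s\phi_1(y/s)$ with $\phi_1$ strictly convex. Thus
$$\phi_{\gamma-\varepsilon}(\beta)+\phi_\varepsilon(\alpha)\ge\phi_\gamma(\alpha+\beta)\ge\nu(\alpha+\beta).$$
Equality throughout requires $\alpha=\varepsilon(\alpha+\beta)/\gamma$ and $\alpha+\beta\in\{0,\lambda_*\}$. So the continuous function $g$ vanishes at $0$ and at $\alpha_*=k\varepsilon x_*^{k-1}$, and is negative elsewhere.

Hence there is $\eta_n\to0$ such that, with probability $1-o(1)$,
$$\widehat\Psi=\max\{\widehat\Psi_0,\widehat\Psi_1\}\quad\text{on }\mathcal I.$$
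Here $\widehat\Psi_0$ is the maximum restricted to $y\le\eta_nn$, and $\widehat\Psi_1$ is the maximum restricted to $|y-\alpha_*n|\le\eta_nn$. By (5), all difference quotients of $\widehat\Psi_0$ on $\mathcal I$ are $o(1)$, and those of $\widehat\Psi_1$ are $x_*^k+o(1)$.

So on $\mathcal I$, the function $\widehat\Psi$ is within $o(\sqrt n)$ of a function $h(s)=\max\{h_0,\ h_1+x_*^ks\}$ with random $h_0,h_1$. Every such function satisfies
$$h(s)=\max\{h(s_-),\ h(s_+)-x_*^k(s_+-s)\}\qquad(s_-\le s\le s_+).$$

By (14), the error in (17) is therefore at most $o_P(1)$ plus a nonnegative variable of mean at most $C\sqrt\varepsilon+o(1)$. The error itself does not depend on $\varepsilon$. Letting $\varepsilon\to0$ proves (17).

**Step 4: conclusion.** Fix $z$. Let $A\to\infty$ so slowly that (17) still holds and, by (15),
$$\Psi(m_n+A\sqrt n)/\sqrt n=x_*^kA+o(1).$$
By (a), $Z(-A)=0$ with probability $1-o(1)$. So (16) and (17) give
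$$Z(z)\Rightarrow\max\{0,\ x_*^kz+\sqrt v\,\mathcal G\},$$
where $\mathcal G$ is standard normal.

The event $\tau\le m_n+z\sqrt n$ is the event $Z(z)>0$. Its probability therefore has lower limit at least $\Phi(x_*^kz/\sqrt v)$.

On this event, Lemma 7 and (4) give $Z(z+\eta)\ge\delta^k\eta/2$ for each fixed $\eta>0$, apart from an event of probability $o(1)$. So the upper limit is at most $\Phi(x_*^k(z+\eta)/\sqrt v)$.

Letting $\eta\to0$ yields $(\tau-m_n)/\sqrt n\Rightarrow\mathcal N(0,v/x_*^{2k})$. By (13), part (c) holds with

$$
\sigma^2=v/x_*^{2k}-\gamma, \tag{18}
$$

which is positive by Lemma 6(iv). ∎

## 6. Intervals: proof of Theorem 2

Here $d=1$, so $m_n=\gamma n+O(1)$. By Theorem 1(c), (11) and (18), the limit law follows once we compute $\nu$ and $\omega$ and prove that the minimiser is unique.

### 6.1 The one-choice problem

Cut the cycle open, letting the last windows extend past cell $n$. This changes $D$ and $W$ by $O(1)$ in $L^2$.

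Process the keys in order of their starting points. Put each in the first free cell of its window, and drop it if there is none. This is optimal. Indeed, when a key is dropped, the occupied run containing its window also contains the windows of all its occupants. The union of these runs is a set $T$ for which $g_X(T)$ is at least the number of dropped keys.

Let $Y_i\sim\mathrm{Po}(\lambda)$ count the keys starting at $i$. Let $J_i$ count the keys that start at or before $i$ and are placed at or after $i$. Then
$$J_i=\min\{(J_{i-1}-1)_++Y_i,\ \ell\},$$
and cell $i$ is empty exactly when $J_i=0$. This is the classical finite M/D/1 queue, for which formula (1) is known [BG]. We derive what we need.

Let $H$ be the return time to $0$, and for now *define* $b_\ell=\mathbb EH$. States $0$ and $1$ have the same transitions, and the chain moves down only by unit steps. So the mean passage time from $j$ to $j-1$ is $b_{\ell-j+1}$. Conditioning on the first step gives
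$$b_\ell=1+\sum_{j=1}^\ell\Pr[Y_1\ge j]\,b_{\ell-j+1}.$$
Therefore
$$\sum_{\ell\ge1}b_\ell z^{\ell-1}=\frac1{e^{\lambda(z-1)}-z}=\sum_{j\ge1}z^{j-1}e^{j\lambda(1-z)},$$
which gives (1). The density of empty cells is $1/b_\ell$, so $\nu=\lambda-1+1/b_\ell$.

Watched only while in $\{0,\dots,i\}$, the chain is the same chain with cap $i$. So an excursion from $0$ spends on average $b_\ell-b_i$ steps above $i$. At state $j$, its mean remaining length is $b_\ell+\sum_{1\le i<j}b_{\ell-i}$. Summing the remaining lengths over an excursion gives
$$\mathbb E\frac{H(H+1)}2=b_\ell^2+\sum_{i=1}^{\ell-1}b_{\ell-i}(b_\ell-b_i).$$
The empty cells form a renewal process, so $\omega=\operatorname{Var}H/(\mathbb EH)^3$. This is the stated formula.

### 6.2 Bounds on $b_\ell$

Put $\mu=\lambda b_\ell'/b_\ell$. Expand (1) in powers of $\lambda$ and use the Irwin–Hall formula. For independent uniform variables $U_i$ on $[0,1]$, this gives
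$$b_\ell(\lambda)=\sum_{j\ge0}\frac{\lambda^j}{j!}\sum_{i=0}^{\ell-1}(-1)^i\binom ji(\ell-i)^j=\sum_{j\ge0}\Pr[U_1+\dots+U_j\le\ell]\,\lambda^j .$$
So $b_\ell$ increases with $\ell$, and tends to $1/(1-\lambda)$ if $\lambda<1$. Since the coefficients are nonnegative, $\mu$ is nondecreasing in $\lambda$.

Also $Q\le|F|/n\le W/n$. Taking limits gives $\nu'\le\lambda-\nu$, which is the inequality $\mu\ge\lambda$.

By (1), $b_\ell=\lambda^\ell P_\ell(\xi)$, where $P_\ell$ is a polynomial and $\xi=e^\lambda/\lambda$. For $\lambda>1$, let $\bar\lambda<1$ have the same value of $\xi$. The inequality $2\log\lambda\le\lambda-1/\lambda$ shows that $\bar\lambda\le1/\lambda$. Hence

$$
b_\ell(\lambda)=(\lambda/\bar\lambda)^\ell\,b_\ell(\bar\lambda),\qquad b_{\ell+1}(\lambda)\ge\lambda^2b_\ell(\lambda). \tag{19}
$$

With $\chi=\xi P_\ell'(\xi)/P_\ell(\xi)$, we have
$$\mu(\lambda)=\ell+(\lambda-1)\chi,\qquad \bar\lambda\le\mu(\bar\lambda)=\ell-(1-\bar\lambda)\chi .$$
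Thus $\chi\le1+(\ell-1)\lambda/(\lambda-1)$, and

$$
\mu(\lambda)\le\ell(\lambda+1)-1\qquad(\lambda>1). \tag{20}
$$

### 6.3 Uniqueness of the minimiser

**No minimiser lies in $(0,3/2]$.** Write $\nu_\ell$ for $\nu$. It decreases with $\ell$.

We have $b_2\ge1+\lambda+\lambda^2+\frac56\lambda^3+\frac12\lambda^4$. So for $\lambda\le1$,
$$(1-\lambda/2)^2\,b_2\ge1+\frac{\lambda^2}{24}\bigl(6+2\lambda-2\lambda^2-7\lambda^3+3\lambda^4\bigr)\ge1 .$$
This says $\nu_2\le\lambda^2/4$ on $(0,1]$.

Direct evaluation gives $\nu_2(1)<0.215$, $\nu_2(3/2)<0.575$ and $\nu_3(3/2)<0.53$. By convexity, on $[1,3/2]$,
$$\nu_2\le0.72\lambda-0.505\le0.257\lambda^2,\qquad \nu_3\le0.63\lambda-0.415\le\lambda^2/4 .$$

Note that $\min f\le f(k)<1$. On $(0,3/2]$ there are three cases.

- If $k\ge3$, then $\kappa\ge1/(ek)$ gives $f\ge3.8\cdot2.5^{k-2}/(ek)>1$.
- If $k=2$ and $\ell\ge3$, then $f\ge1$.
- If $k=\ell=2$, then $f\ge1/1.028>0.97$, whereas $f(7/4)<0.966$.

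**At most one critical point lies in $[3/2,\infty)$.** Critical points of $f$ solve $\lambda\nu'/\nu=k/(k-1)$. We show that $\lambda\nu'/\nu$ is strictly decreasing on this range.

Write $b=b_\ell$. Since $\mu'\ge0$,
$$\nu'=1-\frac\mu{\lambda b},\qquad \lambda\nu'-\nu=1-\frac{1+\mu}b,\qquad \lambda\nu''\le\frac{\mu(1+\mu)}{\lambda b}.$$
Substituting these gives
$$\nu^2\Bigl(\frac{\lambda\nu'}\nu\Bigr)'=\lambda\nu''\nu-(\lambda\nu'-\nu)\nu'\le\frac{\Gamma(\mu)}b-1,\qquad \Gamma(\mu):=1+2\mu+\Bigl(1-\frac1\lambda\Bigr)\mu^2 .$$
It remains to show $\Gamma(\mu)<b_\ell$ for $\lambda\ge3/2$. In this range $\xi\ge2.98$.

- For $\ell=2$, the inequality $e^\lambda\ge6\lambda-5$ gives $\mu=\lambda\bigl(2+\frac{\lambda-1}{e^\lambda-\lambda}\bigr)\le2.2\lambda$. Hence
$$\Gamma(\mu)\le4.84\lambda^2-0.44\lambda+1\le5\lambda^2<\lambda^2\xi(\xi-1)=b_2 .$$
- For $\ell=3$, (20) gives
$$\Gamma(\mu)\le\Gamma(3\lambda+2)\le9\lambda^2+9\lambda\le10\lambda^3<\lambda^3(\xi^3-2\xi^2+\xi/2)=b_3 .$$
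- Each further increase of $\ell$ multiplies the right side of (20) by at most $3/2$. It therefore multiplies the resulting bound on $\Gamma(\mu)$ by at most $9/4$. By (19), it multiplies $b_\ell$ by at least $\lambda^2\ge9/4$.

So the minimiser is unique.

### 6.4 Long intervals

Fix $k$. The critical point equation rearranges to
$$\lambda_*=k-\frac{k+(k-1)\mu(\lambda_*)}{b_\ell(\lambda_*)} .$$
Thus $3/2\le\lambda_*\le k$. On this range, (19) and (20) give $b_\ell\ge c(9/4)^\ell$ and $\mu=O(\ell)$. So $k-\lambda_*=O(\ell(4/9)^\ell)$. Since $(\log b_\ell)'=O(\ell)$, it follows that $b_\ell(\lambda_*)\sim b_\ell(k)$.

For $\lambda>1$ we have $\kappa\lambda^k\ge(\lambda-1)^{k-1}$, with equality at $\lambda=k$. Therefore
$$\Bigl(1+\frac1{(\lambda_*-1)b_\ell(\lambda_*)}\Bigr)^{1-k}\le\gamma_{k,\ell}\le\Bigl(1+\frac1{(k-1)b_\ell(k)}\Bigr)^{1-k}.$$
Hence $1-\gamma_{k,\ell}\sim1/b_\ell(k)$. For $\lambda=k$ we have $\bar\lambda=k\zeta$, so (19) gives
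$$1/b_\ell(k)=\zeta^\ell/b_\ell(k\zeta)\sim(1-k\zeta)\zeta^\ell .$$
This completes the proof of Theorem 2. ∎

## 7. Proof of Corollary 3

For aligned blocks, $\nu_{\rm bl}(\lambda)=\mathbb E(Y-\ell)_+/\ell$ with $Y\sim\mathrm{Po}(\ell\lambda)$. In the given scheme, the number $\deg u$ of 1-keys containing a cell $u$ has this same Poisson law.

Let each key send weight $1/\max\{\ell,\deg u\}$ to each of its cells $u$. This is a fractional matching of value $\sum_u\min\{1,\deg u/\ell\}$. The bipartite matching polytope is integral, so $\nu\le\nu_{\rm bl}$. Theorem 1(a) gives the comparison of thresholds.

Suppose distinct windows $w,w'$ intersect, and pick $u\in w\setminus w'$. Consider the event that $w$ is chosen exactly once, no other key contains $u$, and $w'$ is chosen at least $\ell$ times. Its probability is positive and independent of $n$. On this event, the weight from $w$ to $u$ can be raised by $1/(\ell(\ell+1))$.

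Different translates of this configuration modify different keys and cells, so the expected gain is $\Omega(n)$. Hence $\nu<\nu_{\rm bl}$ on $(0,\infty)$. Since $f$ attains its minimum, the inequality between thresholds is strict.

Finally, $\nu_{\rm bl}''$ is proportional to $\lambda^{\ell-1}e^{-\ell\lambda}$, and $\nu_{\rm bl}(0)=\nu_{\rm bl}'(0)=0$. So
$$\frac{\nu_{\rm bl}}{\lambda\nu_{\rm bl}'}=1-\frac{\int_0^1t^{\ell}e^{-\ell\lambda t}\,dt}{\int_0^1t^{\ell-1}e^{-\ell\lambda t}\,dt}.$$
The derivative of the right side is $\ell$ times a positive variance. So $f$ has a single critical point, and Theorem 1(c) applies. ∎

## References

- [BG] O. Brun, J.-M. Garcia. Analytical solution of finite capacity M/D/1 queues. *J. Appl. Probab.*, 2000.
- [CEG+] A. Coja-Oghlan, A. Ergür, P. Gao, S. Hetterich, M. Rolvien. The rank of sparse random matrices. SODA 2020.
- [CSW] J. Cain, P. Sanders, N. Wormald. The random graph threshold for $k$-orientability and a fast algorithm for optimal multiple-choice allocation. SODA 2007.
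- [DGM+] M. Dietzfelbinger, A. Goerdt, M. Mitzenmacher, A. Montanari, R. Pagh, M. Rink. Tight thresholds for cuckoo hashing via XORSAT. arXiv:0912.0287.
- [FKP] N. Fountoulakis, M. Khosla, K. Panagiotou. The multiple-orientability thresholds for random hypergraphs. arXiv:1309.6772.
- [FM] A. Frieze, P. Melsted. Maximum matchings in random bipartite graphs and the space utilization of cuckoo hash tables. *Random Struct. Algorithms* 41, 2012.
- [FP] N. Fountoulakis, K. Panagiotou. Sharp load thresholds for cuckoo hashing. *Random Struct. Algorithms* 41, 2012.
- [FR] D. Fernholz, V. Ramachandran. The $k$-orientability thresholds for $G_{n,p}$. SODA 2007.
- [Go] S. Goswami. Finite size scaling of random XORSAT. arXiv:1610.07431.
- [Gu] F. Guerra. Sum rules for the free energy in the mean field spin glass model. *Fields Inst. Commun.* 30, 2001.
- [LaP] G. Last, M. Penrose. *Lectures on the Poisson Process*. Cambridge University Press, 2017.
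- [Le] M. Lelarge. A new approach to the orientation of random hypergraphs. arXiv:1201.5335.
- [LLM] M. Leconte, M. Lelarge, L. Massoulié. Convergence of multivariate belief propagation, with applications to cuckoo hashing and load balancing. arXiv:1207.1659.
- [LP] E. Lehman, R. Panigrahy. 3.5-way cuckoo hashing for the price of 2-and-a-bit. ESA 2009.
- [Mo] J.-C. Mourrat. Nonconvex interactions in mean-field spin glass models. *Probab. Math. Phys.*, 2021.
- [PS] E. Porat, B. Shalem. A cuckoo hashing variant with improved memory utilization and insertion time. arXiv:1104.5400.
- [W] S. Walzer. Load thresholds for cuckoo hashing with overlapping blocks. ICALP 2018; *ACM Trans. Algorithms*, 2023; arXiv:1707.06855.
- [ZR] C. Zhang, L. Ren. Exact failure probabilities for $d$-choice cuckoo hashing. arXiv:2611.17688.
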